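\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\CD}{\mathrm{CD}}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\B}{\mathcal B}
\newcommand{\cV}{\mathcal V}
\newcommand{\cS}{\mathcal S}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wF}{\widetilde F}

\title{Fibers of Lichnerowicz-sharp graphs split along their links}
\author{Claude}
\date{Autonomous unpublished manuscript}

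\begin{document}
\maketitle

\begin{abstract}
A finite connected graph is Lichnerowicz-sharp if the spectral gap of its non-normalized Laplacian equals a positive lower bound for its Bakry--\'Emery curvature. Ding, Liu, and Zhou proved that regular graphs of this kind are hypercube bundles. They later showed that an irregular one becomes a bundle once certain edges are deleted, with fibers that may be twisted hypercubes. We prove a splitting theorem for these fibers. Each is a Cartesian product with one factor for every connected component of its link, the graph induced on the neighbours of its root. In particular, multiplicity $m$ of the first eigenvalue produces $m$ factors, as in the Gaussian splitting theorem of Cheng and Zhou.

We then determine how far regularity can be relaxed. The fibers are hypercubes whenever the maximum and minimum degrees satisfy $\Delta-\delta\le2$, and this fails for $\Delta-\delta=3$. As applications, we split off a hypercube of dimension $2m-\delta$ from the graph itself, which is optimal, and we list all Lichnerowicz-sharp graphs with $m\ge\Delta-3$ or $m\ge\delta-1$.
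\end{abstract}

\section{Introduction}

In the comparison geometry of graphs, hypercubes take the place of spheres and of Gaussian spaces. They attain equality in the Lichnerowicz eigenvalue estimate, but so do many other graphs. This paper asks how much of the product structure of the hypercube is present in every equality case.

\subsection{Spectral rigidity for manifolds and graphs}

A positive lower bound on the Ricci curvature of a closed manifold bounds its spectral gap from below \cite{Lich}, and only the round sphere attains the bound \cite{Obata}. The estimate carries over to graphs through the calculus of Bakry and \'Emery \cite{BE}.

Let $G=(V,E)$ be a finite, connected, simple graph with minimum degree $\delta$ and maximum degree $\Delta$. Its Laplacian is $Lf(x)=\sum_{y\sim x}(f(y)-f(x))$. If $G$ satisfies $\CD(K,\infty)$ with $K>0$, then the first non-zero eigenvalue of $-L$ satisfies $\lambda_1\ge K$. When equality holds, $G$ is called \emph{Lichnerowicz-sharp}, and then $K=2$ \cite[Theorem~4.1]{DLZ1}. We write
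\[
E_2=\ker(L+2I),\qquad m=\dim E_2 .
\]
Liu, M\"unch, and Peyerimhoff \cite{LMP} showed that $m\ge\Delta$ characterizes the hypercube $H_\Delta$.

For smaller multiplicity one needs bundles. An \emph{$F$-bundle} over a graph $G'$ consists of one copy of $F$ for each vertex of $G'$, where copies over adjacent vertices are joined by the perfect matching of an isomorphism, called a transition map.

\begin{theorem}[Ding, Liu, and Zhou {\cite[Theorem~1.3]{DLZ1}}]\label{thm:DLZ1}
A regular Lichnerowicz-sharp graph is an $H_D$-bundle for some $D\ge m$. The base satisfies $\CD(2,\infty)$, and it has $\lambda_1>2$ unless it is a single vertex.
\end{theorem}

The same authors treated irregular graphs in \cite{DLZ2}, which is the work closest to ours. Call an edge \emph{visible} if some $f\in E_2$ separates its endpoints, and \emph{collapsed} otherwise. The \emph{fibers} are the components of the graph of visible edges. We call a collapsed edge \emph{inner} if its endpoints lie in one fiber. Contracting the fibers gives the \emph{base} $G'$.

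A \emph{twisted $n$-cube} is a connected $n$-regular graph with a root such that a vertex at distance $k$ from the root has $k$ neighbours at distance $k-1$ (its parents) and $n-k$ at distance $k+1$ (its children), and two distinct vertices have equally many common parents and common children, namely zero or one.

\begin{theorem}[{\cite[Theorems~1.5, 1.7 and 1.8]{DLZ2}}]\label{thm:DLZ2}
The fibers of a Lichnerowicz-sharp graph are twisted cubes. Deleting the inner edges leaves a bundle over $G'$, and $G'$ has the properties in Theorem~\ref{thm:DLZ1}. If the degree is constant on every fiber, then $G$ is a hypercube bundle.
\end{theorem}

Fibers other than hypercubes occur in each dimension $n\ge4$ \cite{DLZ2}.

\subsection{Main results}

Theorem~\ref{thm:DLZ2} gives no product structure once the degree varies along a fiber, and it does not involve $m$. Our first result addresses both points.

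Call $f\in E_2$ \emph{generic} if it separates any two vertices that some element of $E_2$ separates. Let $Z$ be the set where a fixed generic $f$ is minimal, and let $Z_1$ be the set of vertices at distance one from $Z$. Every fiber $F$ turns out to contain exactly one vertex of $Z$, its root. The \emph{link} $T_F$ is the subgraph of $G$ induced on the neighbours of the root in $F$.

\begin{theorem}[Splitting of the fibers]\label{thm:main}
Let $G$ be a Lichnerowicz-sharp graph and let $F$ be any fiber, with root $p$.
\begin{enumerate}
\item If the components of $T_F$ have $n_1,\dots,n_r$ vertices, then
\[
F\cong F_1\square\cdots\square F_r,
\]
where $F_i$ is a twisted $n_i$-cube. If $n_i\le3$, then $F_i\cong H_{n_i}$.
\item A vertex $x$ of $F$ lies on exactly $\deg x-\deg p$ inner edges. The Laplacian of the inner edges of $F$ commutes with the Laplacian of $F$.
\item The induced graph $G[Z_1]$ has exactly $m$ components, and each of them meets every fiber. Hence $r\ge m$, with equality if $G'$ is a single vertex.
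\item There are positive integers $D_1,\dots,D_m$ and functions $\rho_j:V\to\{0,\dots,D_j\}$ such that the $\rho_j-D_j/2$ form a basis of $E_2$. A visible edge changes exactly one $\rho_j$, by $\pm1$. At each vertex $x$, exactly $\rho_j(x)$ edges decrease $\rho_j$ and $D_j-\rho_j(x)$ edges increase it. The fiber is accordingly a product of $m$ twisted cubes of dimensions $D_1,\dots,D_m$, and the transition maps act factor by factor.
\end{enumerate}
\end{theorem}

If the degree is constant on $F$, then (ii) shows that $F$ has no inner edges, and (i) shows that $F$ is a product of copies of $K_2$. The hypercubes in Theorems~\ref{thm:DLZ1} and~\ref{thm:DLZ2} thus correspond to links without edges. Our second result gives the exact amount of irregularity that still forces hypercube fibers.

\begin{theorem}[Optimal degree condition]\label{thm:degree}
\leavevmode
\begin{enumerate}
\item Let $G$ be Lichnerowicz-sharp. If the degree varies by at most $2$ on at least one fiber, then all fibers are hypercubes. In particular, if $\Delta-\delta\le2$, then $G$ without its inner edges is an $H_D$-bundle over $G'$, with $D\ge m$.
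\item There are infinitely many Lichnerowicz-sharp graphs with $\Delta-\delta=3$ whose fibers are not hypercubes.
\end{enumerate}
\end{theorem}

Inner edges do occur under the hypothesis of (i): the graph $K_4\setminus e$ is $H_2$ with one inner edge.

Finally, we remove regularity from the classification and splitting theorems \cite[Theorems~1.4 and~1.5]{DLZ1}. Regard the vertices of $H_4$ as subsets of $\{1,2,3,4\}$ and put $\pi=(12)(34)$. Let $Y$ be the graph obtained from $H_4$ by joining $S$ to $\pi S$ whenever $\pi S\ne S$.

\begin{theorem}\label{thm:app}
Let $G$ be a Lichnerowicz-sharp graph.
\begin{enumerate}
\item If $2m>\delta$, then $H_{2m-\delta}$ is a Cartesian factor of $G$. This dimension is optimal for all $m\le\delta<2m$.
\item If $m\ge\delta-1$, then $G\cong H_\delta$ or $G\cong H_{\delta-2}\square(K_4\setminus e)$.
\item If $m\ge\Delta-3$, then $G\cong H_s\square B$ for some $s\ge0$ and
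\[
B\in\{K_1,\ K_3,\ K_4\setminus e,\ K_4,\ K_{3,3},\ Y\}.
\]
Each of the six graphs occurs.
\end{enumerate}
\end{theorem}

For graphs not assumed regular, the cases $m\ge\delta$ and $m\ge\Delta-1$ follow from \cite[Section~7.2]{DLZ1}.

\subsection{Gaussian factors and Ehrenfest factors}

On a complete weighted manifold with Bakry--\'Emery Ricci curvature at least $K>0$, an eigenvalue $K$ of multiplicity $m$ splits off $m$ Gaussian lines \cite{CZ}; see \cite{GKKO} for metric measure spaces. The diffusion therefore projects to $m$ independent Ornstein--Uhlenbeck processes. A Lichnerowicz-sharp graph need not be a product \cite{DLZ1}, but Theorem~\ref{thm:main}(iv) retains this conclusion in discrete form. Its fiber splits into $m$ factors, and $(\rho_1,\dots,\rho_m)$ maps the random walk generated by $L$ to $m$ independent Ehrenfest urns.

\subsection{Proof strategy}

We first show that $d(\cdot,Z)$ is an eigenfunction up to an additive constant. The new step is to test the curvature condition with this distance function and sum over $Z$. It is combined with three known tools: the harmonic mean argument of \cite[Lemma~5.12]{DLZ1}, the cubic eigenfunctions of \cite[Lemma~4.2]{DLZ2}, and the midpoint induction of \cite{LMP}.

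Equality in the Bochner inequality then gives a representation of $\mathfrak{sl}_2$ by up and down operators, as in the theory of posets \cite{Proctor,Stanley}. The Laplacian of the collapsed edges commutes with it. Along the way we obtain a short proof of Theorem~\ref{thm:DLZ2}, so that theorem is not assumed.

Next we show that a single fiber, together with its inner edges, inherits the curvature bound in the visible directions. Each component of the link gives an eigenfunction of this smaller graph. It need not extend to $G$, but its gradient is supported on visible edges, so the Bochner argument applies a second time and yields the splitting. Both parts of Theorem~\ref{thm:degree} rest on an explicit formula for the curvature in the visible directions. In the examples, a random connection over a large complete graph supplies curvature in the other directions.

\section{Preliminary}

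We write $d_x=\deg x$, $S_k(x)$ for the sphere of radius $k$ about $x$, and $\varepsilon_{xy}\in\{0,1\}$ for the entries of the adjacency matrix. Multiplication by $f$ is denoted by $M_f$, and $\one_A$, $\one_x$ are indicator functions. Put
\[
2\Gamma(f,h)=L(fh)-fLh-hLf,\qquad
2\Gamma_2(f,h)=L\Gamma(f,h)-\Gamma(f,Lh)-\Gamma(h,Lf),
\]
and $\Gamma(f)=\Gamma(f,f)$. Thus $2\Gamma(f)(x)=\sum_{y\sim x}(f(y)-f(x))^2$.

\begin{definition}
A graph satisfies $\CD(K,\infty)$ if $\Gamma_2(h,h)\ge K\Gamma(h,h)$ at every vertex for every function $h$. For $K=2$ this says that all the forms
\[
\B_x(f,h)=\Gamma_2(f,h)(x)-2\Gamma(f,h)(x)
\]
are positive semidefinite.
\end{definition}

If $Lf=-2f$, then $2\Gamma(f,h)=([L,M_f]+2M_f)h$. Substitution gives, on any graph,
\begin{equation}\label{eq:double}
4\B_x(f,h)=\bigl(([L,[L,M_f]]-4M_f)h\bigr)(x),\qquad
2\B_x(f,f)=L\Gamma(f)(x).
\end{equation}
The next lemma collects facts from \cite{LMP} and \cite[Sections~3 and~4]{DLZ2}.

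\begin{lemma}\label{lem:sharp}
Let $G$ be Lichnerowicz-sharp and $f\in E_2$. Then $\Gamma(f)$ is constant, $\B_x(f,\cdot)=0$ for all $x$, and
\begin{equation}\label{eq:entries}
\sum_{y\in V}L_{xy}L_{yz}\bigl(f(x)-2f(y)+f(z)\bigr)=0\qquad(x\ne z).
\end{equation}
Moreover, the function $\Theta(f)(x)=\sum_{y\sim x}(f(y)-f(x))^3$ lies in $E_2$.
\end{lemma}

\begin{proof}
By \eqref{eq:double} the non-negative numbers $\B_x(f,f)$ have sum zero. So they vanish, $\Gamma(f)$ is constant, and semidefiniteness gives $\B_x(f,\cdot)=0$. Identity \eqref{eq:entries} is the $(x,z)$ entry of $[L,[L,M_f]]=4M_f$. The equation $\B_x(f,f^2)=0$ and $Lf^2=-4f^2+2\Gamma(f)$ show that $\Gamma(f,f^2)\in E_2$. Finally, $2\Gamma(f,f^2)=4\Gamma(f)f+\Theta(f)$.
\end{proof}

For $d(x,z)=2$, identity \eqref{eq:entries} is the \emph{midpoint formula}: the mean of $f$ over the common neighbours of $x$ and $z$ is $(f(x)+f(z))/2$.

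We also need the quadratic form of the curvature matrix of \cite{CKLP}, shifted by $2I$. Fix $x$ and put $N_z=S_1(x)\cap S_1(z)$. For $y\sim x$ put $t_y=|N_y|$. For $v\in\R^{S_1(x)}$ and $A\subseteq S_1(x)$ let
\[
\cV(v;A)=\sum_{y\in A}v_y^2-\frac1{|A|}\Bigl(\sum_{y\in A}v_y\Bigr)^2
=\frac1{|A|}\sum_{\{y,y'\}\subseteq A}(v_y-v_{y'})^2,
\]
with $\cV(v;\varnothing)=0$. Define
\begin{equation}\label{eq:Q}
Q_x(v)=2\!\!\sum_{z\in S_2(x)}\!\!\cV(v;N_z)
+2\!\!\sum_{\{y,y'\}}\!\!\varepsilon_{yy'}(v_y-v_{y'})^2
+\frac12\sum_y(t_y-d_x-d_y)v_y^2+\Bigl(\sum_yv_y\Bigr)^2 .
\end{equation}
With $\omega_{yy'}=\sum 1/|N_z|$, summed over the $z\in S_2(x)$ adjacent to both $y$ and $y'$, this equals
\begin{equation}\label{eq:Q2}
Q_x(v)=\frac12\sum_y(t_y+d_x-d_y)v_y^2
+\sum_{\{y,y'\}}(2\varepsilon_{yy'}+2\omega_{yy'}-1)(v_y-v_{y'})^2 .
\end{equation}
For $h(x)=0$, expanding the definitions gives
\[
4\Gamma_2(h,h)(x)=\sum_{y\sim x}\sum_{z\sim y}(h(z)-2h(y))^2-\sum_{y\sim x}(d_x+d_y)h(y)^2+2(Lh(x))^2 .
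\]
Hence every $h$, with gradient $\nabla h=(h(y)-h(x))_{y\sim x}$, satisfies
\begin{equation}\label{eq:schur}
2\B_x(h,h)=Q_x(\nabla h)+\frac12\sum_{z\in S_2(x)}|N_z|
\Bigl(h(x)+h(z)-\frac2{|N_z|}\sum_{y\in N_z}h(y)\Bigr)^2 .
\end{equation}
In particular, $\CD(2,\infty)$ holds if and only if every $Q_x$ is positive semidefinite.

\section{Twisted cubes}

This section contains the linear algebra of up and down operators that we need. No curvature assumption is made.

\begin{definition}
An \emph{$n$-ladder} on a finite set $X$ consists of a function $\rho:X\to\{0,\dots,n\}$ and a $0$--$1$ matrix $U$ with the following properties. If $U_{xy}=1$, then $\rho(x)=\rho(y)+1$; we call $y$ a parent of $x$ and $x$ a child of $y$. Every $x$ has $\rho(x)$ parents and $n-\rho(x)$ children. Finally,
\begin{equation}\label{eq:sl2}
[U,U^T]=2M_\rho-nI .
\end{equation}
The level sets of $\rho$ are the \emph{layers}, and the vertices with $\rho=0$ are the \emph{roots}. The \emph{components} are those of the graph with adjacency matrix $U+U^T$, whose Laplacian is $L_U=U+U^T-nI$.
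\end{definition}

A twisted $n$-cube is a connected $n$-ladder.

\begin{lemma}\label{lem:ladder}
Let $(\rho,U)$ be an $n$-ladder.
\begin{enumerate}
\item $L_Ue^U=e^U(U^T-2M_\rho)$.
\item Every component $F$ has exactly one root $p$, satisfies $e^U\one_p=\one_F$, and is a twisted $n$-cube.
\item Let $C$ be a symmetric matrix with off-diagonal entries in $\{0,1\}$ that commutes with $U$ and $M_\rho$. Then its block between two distinct components is either zero or the matrix of a root-preserving isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $J=2M_\rho-nI$. From $[U^T,U]=-J$ and $[J,U]=2U$ we get $e^{-U}U^Te^U=U^T-J-U$. This is (i).

By (i), the symmetric matrix $L_U$ is similar to a triangular matrix with diagonal $-2\rho$. So there are as many components as roots. Each component contains a root, hence exactly one. The function $e^U\one_p$ is harmonic, is supported on $F$, and equals $1$ at $p$. It is therefore $\one_F$. By \eqref{eq:sl2}, distinct vertices have equally many common parents and common children. As in \cite{Stanley}, this number is at most one: two common parents would have two common children, hence two common parents of their own, and so on below layer zero. This proves (ii).

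Let $C'$ be the block of $C$ from $F$ to $F'$, with roots $p$ and $p'$. It commutes with $U$ and preserves layers, so
\[
C'\one_F=C'e^U\one_p=e^UC'\one_p=C_{p'p}\one_{F'} .
\]
All row sums of $C'$, and by symmetry all column sums, equal $C_{p'p}\in\{0,1\}$. Thus $C'$ is zero or a permutation matrix that commutes with $U$.
\end{proof}

\begin{lemma}\label{lem:first}
Let $F$ be a twisted $n$-cube that is not a hypercube. Then there is $k\ge2$ with the following properties. The layers $0,\dots,k$ can be identified with the subsets of size at most $k$ of the first layer, with adjacency given by inclusion. Some vertex $w$ of layer $k+1$ has parents $S\cup\{a\}$, $a\in A$, where $|S|=k-1$, $|A|=k+1$ and $S\cap A=\varnothing$. In particular, $n\ge4$.
\end{lemma}

\begin{proof}
Suppose the identification has been made up to layer $k\ge1$. The parents of a vertex of layer $k+1$ are $k+1$ sets of size $k$, any two of which share $k-1$ elements. So they are all the $k$-subsets of one $(k+1)$-set, or else $k\ge2$ and they contain a common $(k-1)$-set. If the first alternative holds throughout layer $k+1$, we obtain a map from this layer to the $(k+1)$-sets. It is bijective, because two $k$-sets sharing $k-1$ elements have exactly one common child. The identification then extends to layer $k+1$.
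\end{proof}

Now let $G$ be a connected graph, $D\ge1$, and let $\rho:V\to\{0,\dots,D\}$ change by at most one along edges. Suppose that each $x$ has $\rho(x)$ neighbours with smaller value and $D-\rho(x)$ with larger value. Then $\rho-D/2\in E_2$. Let $U$ record the edges between layers and let $C$ be the Laplacian of the edges within layers, so that $L=L_U+C$.

\begin{definition}
Such a function $\rho$ is a \emph{layering} of $G$ if $(\rho,U)$ is a $D$-ladder and $[C,U]=0$.
\end{definition}

\begin{lemma}\label{lem:layering}
A function $\rho$ as above is a layering if and only if $\B_x(\rho,\cdot)=0$ for all $x$.
\end{lemma}

\begin{proof}
We have $[L,M_\rho]=U^T-U$. By \eqref{eq:double}, the second condition reads
\[
2[U,U^T]+[C,U^T]-[C,U]=4M_\rho-2DI .
\]
The three terms on the left shift the layer by $0$, $-1$ and $1$. So this equation is equivalent to \eqref{eq:sl2} together with $[C,U]=0$ and its transpose.
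\end{proof}

For a layering, we call the components of the ladder \emph{fibers} and their edges \emph{vertical}. The remaining edges are \emph{inner} or \emph{horizontal}, according as their endpoints lie in the same fiber or not. By Lemma~\ref{lem:ladder}(iii), the vertical and horizontal edges form a bundle over the quotient graph $G'$, with root-preserving transition maps.

Let $\wF$ be the fiber $F$ together with its inner edges. Let $C_F$ be the Laplacian of these edges and $c(x)$ their number at $x$. The diagonal block of $C$ at $F$ is $C_F-\deg_{G'}(F)I$. Hence
\begin{equation}\label{eq:inner}
[C_F,U]=[C_F,U^T]=0,\qquad d_x=D+\deg_{G'}(F)+c(x),\qquad c(p)=0 .
\end{equation}

\section{Distance-function rigidity}

Throughout this section $G$ is Lichnerowicz-sharp. We show that it has a layering whose vertical edges are exactly the visible ones.

Let $0\ne f\in E_2$, put $s=f-\min f$, and set
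\[
Z=\{s=0\},\qquad \rho=d(\cdot,Z),\qquad Z_k=\{\rho=k\}.
\]
For distinct $x,x'\in Z$, identity \eqref{eq:entries} says that $s$ sums to zero over their common neighbours. Hence each $y\in Z_1$ has a unique neighbour $x_y\in Z$. Let $n(x)$ be the number of neighbours of $x\in Z$ in $Z_1$, and $u(y)$ the number of neighbours of $y\in Z_1$ in $Z_2$.

\begin{lemma}\label{lem:key}
The function $f$ is constant on each component of $G[Z_1]$, and $u(y)=n(x_y)-1$ for every $y\in Z_1$.
\end{lemma}

\begin{proof}
Put $e(y)=u(y)+1-n(x_y)$. Summing \eqref{eq:entries} for the pairs $(y,x)$ over $x\in Z$ gives
\[
\sum_zL_{yz}\,(L\one_Z)(z)\,\bigl(s(y)-2s(z)\bigr)=0 .
\]
The function $L\one_Z$ equals $-n$ on $Z$, equals $1$ on $Z_1$, and vanishes elsewhere. Dividing by $s(y)$, we obtain
\begin{equation}\label{eq:e}
e(y)=2\sum_{y'\in Z_1,\ y'\sim y}\Bigl(\frac{s(y')}{s(y)}-1\Bigr).
\end{equation}
On $Z$ we have $2\Gamma(\rho)=L\rho=n$. On $Z_1$ we have $2\Gamma(\rho)=u+1$ and $L\rho=u-1$. Sum $\B_x(\rho,\rho)=\frac12L\Gamma(\rho)-\Gamma(\rho,L\rho)-2\Gamma(\rho)$ over $x\in Z$. The contributions of edges inside $Z$ cancel, and
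\[
0\le\sum_{x\in Z}\B_x(\rho,\rho)
=\sum_{y\in Z_1}\Bigl(\frac{e(y)}4-\frac{e(y)-2}2-1\Bigr)
=-\frac12\sum_{yy'\in E(G[Z_1])}\frac{(s(y)-s(y'))^2}{s(y)s(y')} .
\]
So $s$ agrees at adjacent vertices of $Z_1$, and \eqref{eq:e} gives $e=0$.
\end{proof}

\begin{lemma}\label{lem:cube}
For every $y\in Z_1$ we have $\Theta(f)(y)-\Theta(f)(x_y)=-2s(y)^3$.
\end{lemma}

\begin{proof}
Fix $x\in Z$. Let $y_1,\dots,y_n$ be its neighbours in $Z_1$ and put $a_i=s(y_i)>0$. For $w\in Z_2\cap S_2(x)$, the set $N_w$ consists of some of the $y_i$. By the midpoint formula, $s(w)$ is twice the mean of the corresponding $a_i$.

Let $W_{ij}$ be the set of common neighbours of $y_i\ne y_j$ in $Z_2$. In \eqref{eq:entries} for the pair $(y_i,y_j)$, the terms indexed by $Z_1$ vanish by Lemma~\ref{lem:key}. Thus
\begin{equation}\label{eq:pair}
\sum_{w\in W_{ij}}\Bigl(\frac{2s(w)}{a_i+a_j}-1\Bigr)=1 ,
\end{equation}
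and $W_{ij}\ne\varnothing$. If $|N_w|\ge2$, then the mean of $a_i+a_j$ over the pairs in $N_w$ is $s(w)$. Following \cite{DLZ1}, we sum \eqref{eq:pair} and compare arithmetic and harmonic means:
\[
\binom n2\ge\sum_w\binom{|N_w|}2=\sum_{i<j}|W_{ij}|\ge\binom n2 .
\]
Hence $W_{ij}$ is a single vertex $w_{ij}$, and $s(w_{ij})=a_i+a_j$. In particular, $s$ is constant on $N_w$ unless $|N_w|=2$.

The vertex $y_i$ has $n-1$ neighbours in $Z_2$. Each $j$ with $a_j\ne a_i$ gives a different one, $w_{ij}$, with increment $s(w_{ij})-a_i=a_j$. For every other such neighbour $w$, the function $s$ is constant on $N_w$ and the increment is $a_i$. So the non-zero increments of $f$ at $y_i$ are $-a_i$ and the $a_j$ with $j\ne i$. Summing cubes proves the lemma.
\end{proof}

\begin{theorem}\label{thm:distance}
If $f$ is generic, then $\rho=d(\cdot,Z)$ is a layering of $G$, and its vertical edges are the visible edges. Each component $P$ of $G[Z_1]$ meets all fibers in the same number $D_P$ of vertices, and the functions $e^U\one_P-D_P/2$ form a basis of $E_2$.
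\end{theorem}

\begin{proof}
Every $g\in E_2$ is constant on $Z$. Define $a(g)\in\R^{Z_1}$ by $a(g)(y)=g(y)-g|_Z$. The map $a$ is injective, because $\Gamma(g)$ is constant. Every $g$ close to $f$ has minimum set $Z$, so Lemmas~\ref{lem:key} and~\ref{lem:cube} apply to it. They show that $a(g)$ is constant on the components of $G[Z_1]$ and that
\[
a(\Theta(g))=-2a(g)^3 .
\]
Both statements are polynomial identities in $g$, so they hold on all of $E_2$.

The space $a(E_2)$ is thus closed under cubes, and by polarization under products of three elements. It therefore contains every odd polynomial in the positive vector $a(f)$. By interpolation, it contains the constant vector $\one$.

Take $g\in E_2$ with $a(g)=\one$. Then $g-g|_Z=\rho$ on $Z\cup Z_1$. This identity extends to all of $V$ by induction: a vertex of $Z_{k+1}$ is at distance two from some vertex of $Z_{k-1}$, their common neighbours lie in $Z_k$, and the midpoint formula applies. The constant $D=2\Gamma(\rho)$ is a positive integer, and evaluating on $Z$ gives $L\rho=D-2\rho$. So every $x$ has $\rho(x)$ lower and $D-\rho(x)$ upper neighbours. By Lemma~\ref{lem:layering}, $\rho$ is a layering.

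The transition maps preserve $P$ and $G'$ is connected, so $D_P$ is well defined. Lemma~\ref{lem:ladder} gives $L_Ue^U\one_P=D_P-2e^U\one_P$, and $Ce^U\one_P=e^UC\one_P=0$. Hence $e^U\one_P-D_P/2$ lies in $E_2$, and its image under $a$ is $\one_P$. Since $a$ is injective and $a(E_2)$ lies in the span of the $\one_P$, these functions form a basis. They lie in $\ker C$, so edges within layers are collapsed. Vertical edges are visible because $\rho-D/2\in E_2$.
\end{proof}

The two meanings of ``fiber'' and ``inner edge'' therefore agree. Pulling back functions from $G'$ commutes with the Laplacians, so $G'$ satisfies $\CD(2,\infty)$. It has no eigenvalue $2$, because elements of $E_2$ are constant on $Z$. This recovers the bundle statement of Theorem~\ref{thm:DLZ2}.

\section{Product structure of the fibers}

\subsection{Curvature of a single fiber}

Call $v\in\R^{S_1(x)}$ \emph{vertical} if it is supported on the vertical neighbours of $x$.

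\begin{lemma}\label{lem:restrict}
Let $G$ have a layering and let $x$ lie in the fiber $F$. Then $Q^G_x(v)=Q^{\wF}_x(v)$ for every vertical $v$. If $y$ is a vertical and $y'$ a horizontal neighbour of $x$, then $\varepsilon_{yy'}=0$ and $\omega_{yy'}=\frac12$.
\end{lemma}

\begin{proof}
A vertex outside $F$ has at most one neighbour in $F$. So the common neighbours of two vertices of $F$ lie in $F$, and $\varepsilon_{yy'}=0$.

Let $\sigma:F\to F'$ be a transition map and $y$ a vertical neighbour of $x$. The vertices $x$ and $\sigma y$ lie in different layers, so they have no common neighbour in a third fiber. Hence $N_{\sigma y}=\{y,\sigma x\}$. Likewise, the common neighbours of $y$ and $\sigma x$ are $x$ and $\sigma y$. This gives $\omega_{y,\sigma x}=\frac12$.

In passing from $\wF$ to $G$, the first sum in \eqref{eq:Q} thus increases by $\deg_{G'}(F)|v|^2$. The third sum decreases by the same amount, and the other terms do not change.
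\end{proof}

\subsection{The splitting}

Let $G$ be Lichnerowicz-sharp, with the layering of Theorem~\ref{thm:distance}. Fix a fiber $F$ with root $p$, and restrict all operators to $F$. Let $T_1,\dots,T_r$ be the components of $T_F$ and $n_i=|T_i|$. Define
\[
\ell_i=e^U\one_{T_i},\qquad \ell=(\ell_1,\dots,\ell_r).
\]
By \eqref{eq:inner} and Lemma~\ref{lem:ladder},
\begin{equation}\label{eq:ell}
C_F\ell_i=0,\qquad L_U\ell_i=n_i-2\ell_i,\qquad
\sum_i\ell_i=Ue^U\one_p=\rho .
\end{equation}
In particular, $\ell$ is constant along inner edges.

\begin{lemma}\label{lem:colour}
The map $\ell$ satisfies the midpoint formula in $\wF$. From a vertex to any of its children, $\ell$ increases by a standard basis vector $e_i$; we then say that the edge has colour $i$. A vertex $x$ has $\ell_i(x)$ parents and $n_i-\ell_i(x)$ children along edges of colour $i$.
\end{lemma}

\begin{proof}
The function $g=\ell_i-n_i/2$ is a $2$-eigenfunction of $\wF$, and its gradient is vertical at every vertex. By Lemma~\ref{lem:restrict}, $Q_x^{\wF}(\nabla g)\ge0$. By \eqref{eq:double}, $\sum_x\B_x^{\wF}(g,g)=0$. Hence all terms in \eqref{eq:schur} vanish. This gives the midpoint formula, and it shows that $2\Gamma(\ell_i)$ is constant on $\wF$. The value at $p$ is $n_i$.

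The edges at $p$ have a colour. Let $w$ be a child of $y\ne p$, choose a parent $x$ of $y$, and assume that all edges from $x$ to its children have a colour. Consider the set $N_w$ of common neighbours of $x$ and $w$. If $\ell$ is constant on $N_w$, the midpoint formula gives $\ell(w)-\ell(y)=\ell(y)-\ell(x)$.

Otherwise pick $y'\in N_w$ with $\ell(y')\ne\ell(y)$. No path of inner edges joins $y$ to $y'$. So these two vertices are non-adjacent, and their only common neighbours are $x$ and $w$. The midpoint formula now gives $\ell(w)-\ell(y)=\ell(y')-\ell(x)$.

By induction on the layer, every edge of $F$ has a colour. The last assertion follows from $2\Gamma(\ell_i)=n_i$ and \eqref{eq:ell}.
\end{proof}

Write $U=U_1+\dots+U_r$ according to colour.

\begin{lemma}\label{lem:commute}
Each $(\ell_i,U_i)$ is an $n_i$-ladder, and $[U_i,U_j]=[U_i,U_j^T]=0$ for $i\ne j$.
\end{lemma}

\begin{proof}
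Let $i\ne j$. If $\ell(w)-\ell(x)=e_i+e_j$, the midpoint formula shows that equally many two-step paths from $x$ to $w$ start with colour $i$ and with colour $j$. So $[U_i,U_j]=0$.

Next split \eqref{eq:sl2} according to the change of $\ell$. This gives $[U_i,U_j^T]=0$ and $\sum_iJ_i=2M_\rho-DI$, where $J_i=[U_i,U_i^T]$. Since $J_j$ commutes with $U_i$ for $j\ne i$, we get $[J_i,U_i]=[2M_\rho,U_i]=2U_i$. Hence the symmetric matrix
\[
X_i=J_i-(2M_{\ell_i}-n_iI)
\]
commutes with $U_i$. Its diagonal is zero by Lemma~\ref{lem:colour}. Therefore
\[
\tr X_i^2=\tr(X_iJ_i)=\tr([X_i,U_i]U_i^T)=0,
\]
and $X_i=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\ell'=\ell_2+\dots+\ell_r$ and $U'=U_2+\dots+U_r$. By Lemma~\ref{lem:commute}, $(\ell',U')$ is a ladder. As $p$ is the only vertex with $\ell_1=\ell'=0$, the $U_1$-component of $p$ is $F_1=\{\ell'=0\}$, and the $U'$-component of $p$ is $F'=\{\ell_1=0\}$.

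Apply Lemma~\ref{lem:ladder}(iii) to the ladder $(\ell_1,U_1)$ and the matrix $U'+U'^T$. The diagonal blocks of this matrix vanish, since $\ell'$ is constant on $U_1$-components. So $F$ is an $F_1$-bundle over $F'$ whose matchings are the $U'$-edges. Transport around a closed walk at $p$ fixes every vertex of $F_1$, because a $U'$-component contains only one vertex with $\ell'=0$. The bundle is therefore trivial, and $F\cong F_1\square F'$.

Repeating the argument in $F'$ gives $F\cong F_1\square\cdots\square F_r$, where the edges of colour $i$ form the $i$-th direction and
\begin{equation}\label{eq:slice}
F_i=\{x\in F:\ \ell_j(x)=0\text{ for all }j\ne i\}.
\end{equation}
Together with Lemmas~\ref{lem:ladder} and~\ref{lem:first}, this proves (i). Part (ii) is \eqref{eq:inner}, and (iii) follows from Theorem~\ref{thm:distance}.

For (iv), let $P_1,\dots,P_m$ be the components of $G[Z_1]$, and put $\rho_j=e^U\one_{P_j}$ and $D_j=D_{P_j}$. On $F$, the function $\rho_j$ is the sum of the $\ell_i$ with $T_i\subseteq P_j$. The assertions about edges follow from Lemma~\ref{lem:colour}, and grouping the $F_i$ gives the $m$ factors. A transition map preserves each $\rho_j$. It therefore preserves the $m$ directions, and so it is a product of isomorphisms of the factors.
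\end{proof}

\section{The optimal degree condition}

\subsection{Curvature in vertical directions}

Let $F$ be a twisted $D$-cube. Let $\wF$ be obtained by adding inner edges within layers whose Laplacian $C_F$ commutes with $U$. Fix a vertex $x$, with set of children $N^+$ and set of parents $N^-$.

Let $\cS$ be the set of vertices $z\ne x$ that share a child $z^+$, and hence a parent $z^-$, with $x$. For $z\in\cS$ put
\[
\kappa_z=1\quad\text{if }z\sim x,\qquad
\kappa_z=\frac{j_z}{j_z+2}\quad\text{otherwise},
\]
where $j_z$ is the number of paths of two inner edges from $x$ to $z$.

For $z$ in a layer next to that of $x$, let $A_z$ be the set of vertical neighbours of $x$ that are inner neighbours of $z$. Let $\alpha_z$ be the number of inner neighbours of $x$ adjacent to $z$. The $(z,x)$ entry of $[C_F,U+U^T]=0$ is
\begin{equation}\label{eq:balance}
|A_z|=\alpha_z+\varepsilon_{xz}\bigl(c(z)-c(x)\bigr).
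\end{equation}

\begin{proposition}\label{prop:vertical}
For vertical $v$,
\begin{equation}\label{eq:vertical}
\begin{aligned}
Q^{\wF}_x(v)={}&\sum_{z\in\cS}\kappa_z(v_{z^+}+v_{z^-})^2
+2\sum_{\{y,y'\}}\varepsilon_{yy'}(v_y-v_{y'})^2
+\sum_{z}\cV(v;A_z)\\
&-\sum_{w}(|N_w|-2)\,\cV(v;N_w)
+2\Bigl(\sum_{y\in N^+}v_y\sum_{y\in N^-}v_y-\sum_{z\in\cS}v_{z^+}v_{z^-}\Bigr).
\end{aligned}
\end{equation}
The second sum is over pairs of vertical neighbours of $x$. The third is over the $z\not\sim x$ with $|\rho(z)-\rho(x)|=1$, and the fourth is over the $w$ with $|\rho(w)-\rho(x)|=2$.
\end{proposition}

\begin{proof}
We evaluate \eqref{eq:Q}. For $z$ as in the third sum, \eqref{eq:balance} shows that $N_z$ consists of $A_z$ and equally many vertices where $v=0$. Hence
\[
2\cV(v;N_z)=\cV(v;A_z)+\sum_{y\in A_z}v_y^2 .
\]
The last terms add up to $\sum_y(c(y)-|A_y|)v_y^2$. Since $t_y=\alpha_y+|A_y|$, identity \eqref{eq:balance} gives
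\[
c(y)-|A_y|+\tfrac12(t_y-d_x-d_y)=-D .
\]
So these terms, together with the last two terms of \eqref{eq:Q}, contribute
\begin{equation}\label{eq:allpairs}
-\sum_{\{y,y'\}\subseteq N^+\cup N^-}(v_y-v_{y'})^2 .
\end{equation}
A pair inside $N^+$ or inside $N^-$ lies in exactly one $N_w$. These pairs combine with the terms $2\cV(v;N_w)$ of \eqref{eq:Q} to give the fourth sum in \eqref{eq:vertical}.

Each $z\in\cS$ contributes $(v_{z^+}-v_{z^-})^2+\kappa_z(v_{z^+}+v_{z^-})^2$. It does so through the second sum of \eqref{eq:Q} if $z\sim x$, and through the first otherwise. The other vertices in the layer of $x$ contribute nothing. Every child occurs $|N^-|$ times as $z^+$, and every parent occurs $|N^+|$ times as $z^-$. Thus $\sum_{\cS}(v_{z^+}-v_{z^-})^2$ and the mixed pairs of \eqref{eq:allpairs} combine to the last term of \eqref{eq:vertical}.
\end{proof}

\subsection{Degrees that differ by at most two}

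\begin{proof}[Proof of Theorem~\ref{thm:degree}(i)]
All fibers are isomorphic, so it suffices to treat one fiber $F$ on which $c\le2$. Suppose that one of its factors $F_i$ in \eqref{eq:slice} is not a hypercube. No inner edge leaves $F_i$. Its first layer $T=T_i$ is connected, so it is a path or a cycle, and it has at least four vertices.

Take $k$, $w$, $S$ and $A$ from Lemma~\ref{lem:first}, applied to $F_i$, and let $x=S$. Then $|N_w|=k+1\ge3$. We have $c(x)\ge1$. Otherwise $C_F$ would annihilate $(U^T)^{k-2}\one_x$, which is a multiple of the indicator of the proper non-empty subset $S$ of $T$.

Call a child $y$ of $x$ \emph{marked} if $\alpha_y\ge1$. Let $\beta_y$ be the sum of $\kappa_z$ over the $z\in\cS$ with $z\not\sim x$ and $z^+=y$. Two vertices have at most one common child, and at most $c(x)$ paths of two inner edges start at $x$. Hence
\[
\sum_{y\in N^+}\alpha_y\le c(x),\qquad \sum_{y\in N^+}\beta_y\le\frac{c(x)}3 .
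\]
For $v$ supported on $N^+$, Lemma~\ref{lem:restrict} and Proposition~\ref{prop:vertical} give
\begin{equation}\label{eq:test}
(k-1)\cV(v;N_w)\le\sum_y(\alpha_y+\beta_y)v_y^2
+2\sum_{\{y,y'\}}\varepsilon_{yy'}(v_y-v_{y'})^2+\sum_z\cV(v;A_z).
\end{equation}
By \eqref{eq:balance}, a child $y$ has degree at most $\alpha_y+2-c(x)$ in $G[N^+]$.

\medskip\noindent\emph{Case 1: $c(x)=1$.} The last sum in \eqref{eq:test} vanishes by \eqref{eq:balance}. A component of $G[N^+]$ without a marked vertex has at most two vertices. If it met $N_w$, its indicator would make the left side of \eqref{eq:test} at least $\frac23$ and the right side at most $\frac13$.

So $N_w$ lies in the component of the unique marked vertex $y_0$, which is a star centred at $y_0$ with at most two leaves. Thus $k=2$, $x=\{s\}$ and $y_0=\{s,s'\}$, where $s'$ is the neighbour of $s$ in $T$. The vertex $y_0$ has two inner neighbours, and neither contains $s'$. Therefore
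\[
-2=(U^TC_F\one_{y_0})(s')=\bigl(C_F(\one_s+\one_{s'})\bigr)(s')=1-c(s')\ge-1,
\]
a contradiction.

\medskip\noindent\emph{Case 2: $c(x)=2$.} Unmarked children are isolated in $G[N^+]$. Only the common child of the two inner neighbours of $x$ can contribute to the last sum in \eqref{eq:test}, and it has $|A_z|=2$. The set $N_w$ contains an unmarked vertex $y$, and $v=\one_y$ gives
\[
\frac{k(k-1)}{k+1}\le\frac23+\frac12 .
\]
Hence again $k=2$ and $x=\{s\}$.

Number the vertices of $T$ consecutively. Put $s^\pm=s\pm2$, except that $s^\pm=s\pm1$ if $s\pm1$ is an end of $T$. By \eqref{eq:balance}, the inner neighbours of $z=\{s-1,s+1\}$ are two distinct pairs $\{s,a\}$ and $\{s,b\}$. The equation $U^TC_F\one_z=C_FU^T\one_z$ reduces to $\one_a+\one_b=\one_{s^-}+\one_{s^+}$. In particular, $T$ is not a $4$-cycle. Writing $v_t$ for $v_{\{s,t\}}$, we obtain from \eqref{eq:test}
\begin{equation}\label{eq:test2}
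\cV(v;A)\le v_{s-1}^2+v_{s+1}^2+\frac13\sum_{d_T(s,t)=2}v_t^2
+2(v_{s-1}-v_{s+1})^2+\frac12(v_{s^-}-v_{s^+})^2 .
\end{equation}
Taking indicators shows that the three elements of $A$ lie within distance two of $s$ in $T$.

Suppose that neither $s-1$ nor $s+1$ is an end. Choose $v_{s\pm2}=1$, $v_{s\pm1}=-\eta$, and $v=0$ elsewhere. Then \eqref{eq:test2} reads $\frac23(1+\eta)^2\le\frac23+2\eta^2$, which is false for small $\eta>0$.

So we may assume that $s-1$ is an end, and then $A=\{s-1,s+1,s+2\}$. Let $w'$ be the common child of $\{s-1,s\}$ and $\{s-1,s+1\}$. Its third parent is not $\{s,s+1\}$, because $w$ is the only common child of $\{s-1,s\}$ and $\{s,s+1\}$. Hence all three parents of $w'$ contain $s-1$. The pair $(\{s-1\},w')$ then falls under Case~1, which is impossible.

Thus every $F_i$ is a hypercube, and so is $F$.
\end{proof}

\subsection{Bundles over complete graphs}

We now construct Lichnerowicz-sharp graphs with a prescribed fiber.

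\begin{theorem}\label{thm:realize}
Let $F$ and $\wF$ be as in Proposition~\ref{prop:vertical}, with $D\ge1$. Suppose that the group $\Lambda$ of root-preserving automorphisms of $F$ is transitive on each layer. Suppose also that for every $x$, the restriction of $Q_x^{\wF}$ to vertical vectors is positive semidefinite with kernel $\R\nabla\rho$. Then for all large $R$ there is a Lichnerowicz-sharp graph with $m=1$, base $K_R$ and fiber $F$, in which every fiber induces $\wF$.
\end{theorem}

\begin{proof}
Take $R$ copies of $\wF$. For $i<j$, join copy $i$ to copy $j$ by the matching of a uniformly random $\sigma_{ij}\in\Lambda$, chosen independently. The inner edges need not be $\Lambda$-invariant.

Consider a layer of $F$ with $h$ vertices. Any two vertices of this layer in distinct copies have $R/h+o(R)$ common horizontal neighbours, and any three in distinct copies have $R/h^2+o(R)$. Indeed, these counts are binomial. By Hoeffding's inequality, all $O(R^3)$ of them are within $R^{2/3}$ of their means with probability tending to one. Fix such a graph $G$.

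The function $\rho$ is a layering of $G$. By Lemma~\ref{lem:layering} and \eqref{eq:schur}, adding a multiple of $\nabla\rho$ to $v$ does not change $Q_x^G(v)$. Fix $x$, in a layer of size $h$. We estimate the coefficients in \eqref{eq:Q2}.
\begin{itemize}
\item The number $t_y+d_x-d_y$ is $R/h+o(R)$ for a horizontal neighbour $y$, and $O(1)$ for the other neighbours.
\item Let $y,y'$ be horizontal. If $h=1$, they are adjacent. If $h\ge2$, they have at least $R/h-R/h^2-o(R)$ common neighbours $z\in S_2(x)$ with $|N_z|=R/h+o(R)$, so $\omega_{yy'}\ge\frac12-o(1)$. In both cases the pair has coefficient at least $-o(1)$.
\item Let $y$ be inner and $y'$ horizontal. None of their common horizontal neighbours is adjacent to $x$. So $\omega_{yy'}\ge1-o(1)$, and the pair has coefficient at least $1-o(1)$.
\item A vertical and a horizontal neighbour have coefficient $0$, by Lemma~\ref{lem:restrict}. Two neighbours in the copy of $x$ have coefficient $O(1)$.
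\end{itemize}
For $u=u^{\rm in}+u^{\rm hor}$ supported on the inner and horizontal neighbours, it follows that
\[
Q^G_x(u)\ge\frac R{4h}|u^{\rm hor}|^2
+\frac12\sum_{y\text{ inner}}\ \sum_{y'\text{ horizontal}}(u_y-u_{y'})^2-O(1)|u^{\rm in}|^2 .
\]
Each inner $y$ satisfies $(R-1)u_y^2\le2\sum_{y'}(u_y-u_{y'})^2+2|u^{\rm hor}|^2$. Hence $Q_x^G(u)\ge c_1R|u|^2$ for large $R$.

If $v$ is vertical and orthogonal to $\nabla\rho$, then Lemma~\ref{lem:restrict}, the hypothesis, and the last item above give
\[
Q_x^G(v+u)\ge c_0|v|^2-c_2|v||u|+c_1R|u|^2 ,
\]
with positive constants independent of $R$. So for large $R$, every $Q_x^G$ is positive semidefinite with kernel $\R\nabla\rho$. Thus $G$ satisfies $\CD(2,\infty)$, and $\rho-D/2\in E_2$. An element of $E_2$ is determined by its gradient at one vertex, and this gradient lies in the kernel. So $\rho-D/2$ spans $E_2$, and the fibers are the copies of $F$.
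\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}(ii)]
Let $F$ be the Hoffman graph \cite{Hoffman}, which also appears as a fiber in \cite{DLZ2}. Its layers are
\[
\{p\},\qquad\{0,1,2,3\},\qquad\{ab:\ 0\le a<b\le3\},\qquad\{0',1',2',3'\},\qquad\{p'\}.
\]
Here $p\sim a$ and $p'\sim a'$ for all $a$, and $ab$ is adjacent to $a,b,a',b'$. This is a twisted $4$-cube. It is not $H_4$, because $0$ and $0'$ have three common neighbours. The symmetric group on $\{0,1,2,3\}$ acts transitively on each layer.

Let $C_F=\sum_{i=1}^3\bigl((0\,i)-I\bigr)$, which commutes with $U$. It is the Laplacian of a simple graph, consisting of two stars centred at $0$ and $0'$ and the hexagon $01,12,02,23,03,13$. So $c$ has minimum $0$ and maximum $3$.

Up to permutations of $1,2,3$ and the reflection that exchanges primed and unprimed vertices, there are five vertices to check. At $x=a$ let $W=\cV(v;N^+)$. At $x=ab$ let $\xi=v_a-v_b$ and $\zeta=v_{a'}-v_{b'}$. Formula \eqref{eq:vertical} gives, for vertical $v$,
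\begin{align*}
Q_p(v)&=2\sum_{i=1}^3(v_0-v_i)^2,\\
Q_0(v)&=\sum_{i=1}^3(v_{0i}+v_p)^2+\tfrac32W-W,\\
Q_1(v)&\ge(v_{01}+v_p)^2+2(v_{01}-v_{12})^2+2(v_{01}-v_{13})^2-W\ \ge\ (v_{01}+v_p)^2+W,\\
Q_{01}(v)&=2(v_1+v_{1'})^2+\tfrac23(v_0+v_{0'})^2+2\xi^2+2\zeta^2-2\xi\zeta,\\
Q_{12}(v)&=\tfrac43(v_1+v_{1'})^2+\tfrac43(v_2+v_{2'})^2+\tfrac12\xi^2+\tfrac12\zeta^2-2\xi\zeta\\
&=\tfrac23(v_1+v_2+v_{1'}+v_{2'})^2+\tfrac76(\xi^2+\zeta^2)-\tfrac23\xi\zeta .
\end{align*}
Each form is non-negative and vanishes exactly on $\R\nabla\rho$. For all large $R$, Theorem~\ref{thm:realize} gives a Lichnerowicz-sharp graph with fiber $F$, $\delta=R+3$ and $\Delta=R+6$.
\end{proof}

The same construction gives a partial converse to Theorem~\ref{thm:DLZ2}.

\begin{corollary}
A twisted cube of positive dimension whose root-preserving automorphisms are transitive on each layer is the fiber of some Lichnerowicz-sharp graph.
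\end{corollary}

\begin{proof}
Join any two vertices with a common parent by an inner edge. Then $C_F=UU^T-M_{\rho(D+1-\rho)}$, which commutes with $U$ by \eqref{eq:sl2}. All $\kappa_z$ equal $1$, so the first and last terms of \eqref{eq:vertical} add up to $\sum_{y\in N^+,\,y'\in N^-}(v_y+v_{y'})^2$. The sets $N^\pm$ are cliques, so the second and fourth terms together are at least $\sum(v_y-v_{y'})^2$, summed over the pairs inside $N^+$ or inside $N^-$. Hence Theorem~\ref{thm:realize} applies.
\end{proof}

We do not determine which twisted cubes without this symmetry are fibers.

\section{Application}

Let $G$ be Lichnerowicz-sharp, with $\rho_j$ and $D_j$ as in Theorem~\ref{thm:main}(iv). Let $s$ be the number of indices $j$ with $D_j=1$. By \eqref{eq:inner},
\begin{equation}\label{eq:count}
\delta=D+\delta(G'),\qquad D=\sum_jD_j\ge2m-s\ge m .
\end{equation}

\subsection{Splitting off a hypercube}

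\begin{proposition}\label{prop:factor}
We have $G\cong H_s\square B$, where $B$ is induced on the vertices at which all $\rho_j$ with $D_j=1$ vanish.
\end{proposition}

\begin{proof}
Let $D_j=1$. Each $x$ has exactly one neighbour $\bar x$ with a different value of $\rho_j$. Suppose that $x\sim y$ and $\rho_j(x)=\rho_j(y)$. Then $d(x,\bar y)=2$. By the midpoint formula, $x$ and $\bar y$ have a common neighbour at which $\rho_j$ differs from $\rho_j(x)$. This neighbour is $\bar x$, so $\bar x\sim\bar y$. Thus $x\mapsto\bar x$ is an automorphism and $G\cong K_2\square G[\{\rho_j=0\}]$. The automorphism preserves all the other $\rho_i$, so the $s$ factors can be split off in turn.
\end{proof}

The graphs $K_4\setminus e$ and $Y$ arise from $H_{2n}$, for $n=1,2$, by joining each set $S$ to $\pi S\ne S$, where $\pi$ is an involution of the coordinates without fixed points. The map $(S,e)\mapsto\pi^eS$ from $H_{2n}\square K_2$ intertwines the Laplacians, so both graphs satisfy $\CD(2,\infty)$. Their Laplacian is $L_{H_{2n}}+(\pi-I)$, and their $2$-eigenfunctions are the $\pi$-invariant $2$-eigenfunctions of $H_{2n}$. Hence they are Lichnerowicz-sharp, with $(m,\delta,\Delta)=(n,2n,2n+1)$.

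\begin{proof}[Proof of Theorem~\ref{thm:app}(i)]
By \eqref{eq:count}, $s\ge2m-\delta$, and Proposition~\ref{prop:factor} applies. Cartesian products preserve $\CD(2,\infty)$ \cite{CLP}. So $H_t\square(K_4\setminus e)^{\square j}$ is Lichnerowicz-sharp, with $m=t+j$ and $\delta=t+2j$. It has $2m-\delta=t$, and it has no factor $H_{t+1}$ by uniqueness of prime factorization \cite{Sabidussi}.
\end{proof}

\subsection{Graphs of large multiplicity}

\begin{proof}[Proof of Theorem~\ref{thm:app}(ii) and (iii)]
In a graph that is not complete, $\lambda_1$ is at most the minimum degree \cite{Fiedler}. Since a non-trivial base has $\lambda_1>2$, the inequality $\delta(G')\le2$ forces $G'\cong K_1$ or $G'\cong K_3$.

Let $m\ge\delta-1$. Then \eqref{eq:count} gives $G'\cong K_1$ and $D=\delta\le m+1$. If $D=m$, then $G\cong H_\delta$. Otherwise exactly one $D_j$ equals $2$ and the rest equal $1$. In that case $B$ is a $4$-cycle with connected link, so $B\cong K_4\setminus e$. This proves (ii).

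Let $m\ge\Delta-3$. If $G$ is regular, then \cite[Theorem~1.4]{DLZ1} states that $G$ is the product of a hypercube with $K_1$, $K_3$, $K_4$ or $K_{3,3}$. Suppose that $G$ is irregular and not covered by (ii). Then $m=\delta-2$ and $\Delta=\delta+1$. If $G'\cong K_3$, then $D=m=s$ and $G\cong H_m\square K_3$ would be regular. So $G'\cong K_1$, $D=m+2$ and $c\le1$.

The link therefore consists of two disjoint edges and isolated vertices. By Theorem~\ref{thm:main}, $B$ is $H_4$ with a matching of inner edges, and we may assume that this matching acts as $\pi=(12)(34)$ on the first layer. Let $S$ be a non-empty subset of $\{1,2,3,4\}$. Let $S'$ be its partner, with $S'=S$ if $S$ is unmatched. Since $C_F$ commutes with $(U^T)^{|S|-1}$, we have
\[
\sum_{i\in S'}\one_i-\sum_{i\in S}\one_i=C_F\sum_{i\in S}\one_i=\sum_{i\in\pi S}\one_i-\sum_{i\in S}\one_i .
\]
Hence $S'=\pi S$ and $B\cong Y$.

Finally, all six graphs $B$ satisfy $\CD(2,\infty)$; see \cite{CLP} for the regular ones. For $s\ge1$, the products $H_s\square B$ are thus Lichnerowicz-sharp, with $\Delta-m=0,2,2,3,3,3$ in the order listed.
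\end{proof}

\end{document}
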